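\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Curves on moduli of local systems]{A short proof of Whang's theorems\\ on curves in moduli of local systems}
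\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of Whang's theorems on relative $\SL_2$-character varieties of surfaces: the description of the points lying on affine lines, and the effective determination of integral points on nondegenerate curves. The lines all come from one deformation, which exists by an Euler characteristic count and is nonconstant by the pigeonhole principle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}

\subsection{\unskip}
This paper revisits Whang's work \cite{whang3} on algebraic curves in moduli spaces of local systems. Fix a connected compact oriented surface $\Sigma$ of genus $g$ with $n$ boundary curves, and assume that $r=3g+n-3$ is positive. For $k\in\C^n$, write $X_k$ for the affine variety of characters of representations $\pi_1\Sigma\to\SL_2(\C)$ with boundary traces $k$. The mapping class group $\Gamma$ acts on $X_k$, and preserves its integral points when $k\in\Z^n$. Whang determined which points of $X_k$ lie on affine lines, and used the answer to describe the integral points of curves in $X_k$. We give simpler proofs of his three main theorems, in their full generality.

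\subsection{Main results}
We keep the terminology of \cite{whang3}. A possibly reducible variety is \emph{parabolic} if each of its points lies on the image of a nonconstant morphism from $\A^1$ to it. A subvariety of $X_k$ is \emph{degenerate} if some parabolic subvariety of $X_k$ contains it. Section \ref{sect:2} fixes notation and proves the one fact about valuations that we need. Section \ref{sect:3} proves the first theorem.

\begin{theorem}[Whang]\label{theorem1}
The degenerate points of $X_k$ are exactly the points $x$ satisfying one of the following conditions.
\begin{enumerate}
\item Some essential simple closed curve has trace $\pm2$ at $x$.
\item We have $(g,n,k)\neq(1,1,2)$, and $x$ is reducible on some embedded pair of pants whose boundary curves are each essential or a boundary curve of $\Sigma$.
\end{enumerate}
Moreover, there is a closed parabolic subvariety $Z\subsetneq X_k$ such that the image of any nonconstant morphism $\A^1\to X_k$ lies in a $\Gamma$-translate of $Z$.
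\end{theorem}

The proof in \cite[Section 3]{whang3} has three parts: computations on the cubic surfaces arising for $(g,n)=(1,1)$ and $(0,4)$, an induction on the topology of $\Sigma$, and a long case-by-case construction of lines. The cases depend on which curves separate and on which restrictions are irreducible, triangular or diagonal.

Our proof needs neither the cubic surfaces nor the induction, and it uses one construction for both (1) and (2). Either condition gives a subsurface $S$ on which the monodromy is upper triangular, and we take $S$ as large as possible. Changing the upper right entries on $S$ without disturbing its frontier is a linear problem, and a count of unknowns gives a nonzero solution. A closed path that runs alternately inside and outside $S$ then has nonconstant trace.

Section \ref{sect:4} treats integral points. An algebraic curve $C\subset X_k$ is \emph{integrable} if the traces along the curves of some pants decomposition are all constant on $C$. For $A\subseteq\C$, let $C(A)$ be the set of points of $C$ at which every essential simple closed curve has trace in $A$.

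\begin{theorem}[Whang]\label{theorem2}
Let $C\subset X_k$ be an irreducible curve which is not integrable, and let $A\subset\C$ be closed and discrete. Then $C(A)$ is finite, and its coordinates can be bounded effectively in terms of $C$ and $A$.
\end{theorem}

A \emph{multitwist} is a product of powers of the Dehn twists along the curves of one pants decomposition. Let $O_d$ be the ring of integers of $\Q(\sqrt{-d})$, for $d>0$ squarefree.

\begin{theorem}[Whang]\label{theorem3}
Let $k\in\Z^n$, and let $C\subset X_k$ be a nondegenerate geometrically irreducible curve defined over $\Q$. Then one of the following holds.
\begin{enumerate}
\item $C(\Z)$ is finite.
\item $C$ is the image of a morphism $\G_m\to X_k$, and $C(\Z)$ is a finite union of orbits of a nontrivial multitwist preserving $C$.
\end{enumerate}
The finite set in \textup{(1)}, or the multitwist and orbit representatives in \textup{(2)}, can be computed from equations for $C$. If no nontrivial multitwist fixes $C$ pointwise, all of this remains true for $\bigcup_{d}C(O_d)$ in place of $C(\Z)$.
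\end{theorem}

For integrable curves we use explicit nowhere vanishing functions $u_1,\dots,u_r$, whose values at integral points solve Pell equations. They replace the two further inductions and the analysis of weighted leading forms in \cite[Sections 4.2 and 4.3]{whang3}. As in that paper, Theorem \ref{theorem3} uses Baker's theorem on linear forms in logarithms. This is the only deep result that we quote.

\subsection{Earlier work}
The overall plan is Whang's: place a curve in a fiber of the trace map of a pants decomposition, separate the perfect fibers from the others, and apply the method of Runge or of Baker. So are the parametrization of perfect fibers by tori (used again in \cite{cl}) and the idea of producing lines from triangular deformations, including opposite ones at a diagonal representation. Our proof of Theorem \ref{theorem2} is essentially his.

Whang relies on a boundedness theorem from \cite{whang2}, which is proved there with systolic inequalities. He remarks that it appears to be folklore and can be approached by the method of Stallings used by Culler and Shalen \cite{cs}. We carry this out in Section \ref{sect:2.4}. Twisting along a curve is classical \cite{goldman1,jm}, and the $u_i$ are a form of the complex Fenchel--Nielsen twist parameters (compare \cite{kabaya}). Proposition \ref{baker} is a simple case of Bilu's method \cite{bilu} for curves with two independent units.

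What we believe to be new is the uniform construction of lines in Section \ref{sect:3.1}, and the treatment of integrable curves through the $u_i$ in Section \ref{sect:4.3}.

\section{Background}\label{sect:2}

\subsection{Surfaces}
A curve on $\Sigma$ means a simple closed curve. It is \emph{essential} if it is homotopic neither to a point nor into the boundary. Any family of disjoint, pairwise nonisotopic essential curves extends to a pants decomposition $P=a_1\sqcup\dots\sqcup a_r$. There are finitely many pants decompositions up to isotopy and the action of $\Gamma$; see \cite{fm}. We write $\Sigma|P$ for the surface cut along $P$.

Thicken the $a_i$ to disjoint closed annuli in the interior of $\Sigma$. The closure of the complement consists of $2g+n-2$ pairs of pants. We call these annuli and pants the \emph{blocks} of $P$. A connected union of blocks is either a single annulus or has negative Euler characteristic.

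\subsection{Character varieties}\label{sect:2.2}
Let $X$ be the $\SL_2$-character variety of $\pi_1\Sigma$, and let $\tr_a$ be the trace function of a loop $a$. We use the following standard facts \cite{cs,goldman2,horowitz}.
\begin{enumerate}
\item[(i)] The morphism $\Hom(\pi_1\Sigma,\SL_2)\to X$ is surjective. Every point of $X$ is the character of a semisimple local system, and an irreducible local system is determined by its character.
\item[(ii)] All trace functions are integer polynomials in finitely many of them, which we take as coordinates on $X$. They are also integer polynomials in the traces of simple closed curves. Thus, for a ring $O\subset\C$ with $k\in O^n$, the set $X_k(O)$ consists of the points at which all traces lie in $O$. It is preserved by $\Gamma$.
\item[(iii)] A character of a pair of pants is determined by its three boundary traces $x,y,z$, which are arbitrary. It is reducible exactly when
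\[
\Delta(x,y,z)=x^2+y^2+z^2-xyz-4
\]
vanishes. Two elements of $\SL_2(\C)$ have a common eigenvector exactly when their commutator has trace $2$.
\end{enumerate}
The variety $X_k$ is irreducible \cite{rbc,whang1}. We need this only to see that $Z\neq X_k$ in Theorem \ref{theorem1}.

\subsection{Reconstruction}
Suppose that $\Sigma=S\cup S'$, where $S$ and $S'$ are subsurfaces meeting along a nonempty union of common boundary curves. Let $\Bcal$ contain one point from each of these curves. A \emph{framing} of a local system is a choice of a basis of determinant one at each point of $\Bcal$. A framed local system over a $\C$-algebra $\Lambda$ amounts to a homomorphism
\[
\rho:\pi_1(\Sigma,\Bcal)\to\SL_2(\Lambda)
\]
on the groupoid of paths with endpoints in $\Bcal$. Here $\beta\alpha$ denotes $\alpha$ followed by $\beta$. By van Kampen's theorem \cite{brown}, giving $\rho$ is the same as giving homomorphisms on $\pi_1(S,\Bcal)$ and $\pi_1(S',\Bcal)$ which agree on the loops in $S\cap S'$. The traces of $\rho$ define a morphism $\Spec\Lambda\to X$.

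We shall also cut a local system $V$ along a curve $a$ and reglue it by an automorphism of $V|_a$. Regluing by the monodromy along $a$ gives the pullback of $V$ under a Dehn twist along $a$.

\subsection{Nonarchimedean traces}\label{sect:2.4}

\begin{theorem}\label{tree}
Let $K$ be a field with a discrete valuation, and let $\Ocal$ be its valuation ring. If $\rho:\pi_1\Sigma\to\SL_2(K)$ has boundary traces in $\Ocal$, then all curves of some pants decomposition have trace in $\Ocal$.
\end{theorem}

\begin{proof}
The group $\SL_2(K)$ acts on the tree $\Tcal$ whose vertices are the homothety classes of lattices in $K^2$ \cite[Chapter II]{serre}. An element $M$ fixes a vertex if and only if $\tr M\in\Ocal$. Indeed, if $M$ fixes the class of a lattice, then it preserves the lattice, because $\det M=1$. Conversely, if $\tr M\in\Ocal$, then $M$ preserves $\Ocal^2+M\Ocal^2$.

Triangulate $\Sigma$, and define a $\rho$-equivariant map $f$ from the universal cover to $\Tcal$ as follows. Send each boundary line to a vertex fixed by its stabilizer, and send the interior vertices of the triangulation to vertices of $\Tcal$. Map edges to geodesics. Collapse each triangle onto the possibly degenerate tripod spanned by the images of its corners.

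The preimage of the midpoints of the edges of $\Tcal$ meets each triangle in finitely many disjoint arcs, each cutting off a corner. It therefore descends to a finite union $Q$ of disjoint curves in the interior of $\Sigma$. If an essential curve $a$ misses $Q$, then $f$ maps a lift of $a$ into the open ball of radius $1/2$ about a vertex. The deck transformation along this lift preserves the ball, so it fixes the center. Hence $\tr\rho(a)\in\Ocal$.

Finally, there is a pants decomposition disjoint from $Q$. Take a parallel copy of one essential component of $Q$ from each isotopy class, and complete these to a pants decomposition in the complement of $Q$. The other components lie in disks and boundary collars, which can be avoided.
\end{proof}

\begin{corollary}\label{treecor}
Let $f:C\to X_k$ be a morphism from a smooth irreducible affine curve, and let $p$ be a point at infinity of $C$. There is a pants decomposition $P$ such that $\tr_a\circ f$ is regular at $p$ for every curve $a\subset P$.
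\end{corollary}

\begin{proof}
By (i), the generic point of $C$ lifts to a representation over a finite extension $K$ of $\C(C)$. Extend $\ord_p$ to $K$ and apply Theorem \ref{tree}.
\end{proof}

\section{Parabolic subvarieties}\label{sect:3}

For a pants decomposition $P=a_1\sqcup\dots\sqcup a_r$ and $t\in\C^r$, let $X_{k,t}^P\subset X_k$ be the reduced fiber on which $\tr_{a_i}=t_i$ for all $i$. By (iii), all its points have the same character on each pair of pants of $P$.

\begin{definition}[\cite{whang3}]
The fiber $X_{k,t}^P$ is \emph{perfect} if no $t_i$ equals $\pm2$ and, unless $(g,n,k)=(1,1,2)$, the character on every pair of pants of $P$ is irreducible.
\end{definition}

\begin{theorem}\label{linethm}
The following statements hold.
\begin{enumerate}
\item[\textup{A.}] Every imperfect fiber is parabolic.
\item[\textup{B.}] Every nonconstant morphism $\A^1\to X_k$ has image in an imperfect fiber.
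\end{enumerate}
\end{theorem}

We prove part A in Section \ref{sect:3.1} and part B in Section \ref{sect:3.2}. Theorem \ref{theorem1} is deduced in Section \ref{sect:3.3}.

\subsection{Imperfect fibers}\label{sect:3.1}
Fix $P$ and a local system $V$ on $\Sigma$. Let $S\neq\Sigma$ be a connected union of blocks, and let $S'$ be the union of the other blocks. Suppose that $V|_S$ has a rank one subsystem $L$. Choose one point on each curve of $S\cap S'$, and call the set of these points $\Bcal$. Frame $V$ so that the first basis vector at each point lies in $L$. All paths below have endpoints in $\Bcal$. The monodromy $\rho$ of $V$ is upper triangular on paths in $S$. Put
\[
E=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]

\begin{lemma}\label{shear}
Suppose that $\chi(S)<0$, or that $S$ is an annulus whose core has trace $\pm2$. Then there is a homomorphism $\rho_T:\pi_1(\Sigma,\Bcal)\to\SL_2(\C[T])$ of the form
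\[
\rho_T(\alpha)=\rho(\alpha)+Tc(\alpha)E\quad(\alpha\text{ in }S),\qquad
\rho_T(\beta)=\rho(\beta)\quad(\beta\text{ in }S'),
\]
with $c(\alpha)\in\C$, such that from each point of $\Bcal$ there starts a path $\alpha$ in $S$ with $c(\alpha)\neq0$.
\end{lemma}

\begin{proof}
The groupoid $\pi_1(S,\Bcal)$ is free on $|\Bcal|-\chi(S)$ paths $\alpha_j$. Define $\rho_T$ on it by
\[
\rho_T(\alpha_j)=\rho(\alpha_j)+Tc_jE,
\]
with unknowns $c_j\in\C$. Consider a word in upper triangular matrices with fixed diagonals. Its diagonal is fixed, and its upper right entry is linear in those of the letters. Thus $\rho_T(\alpha)=\rho(\alpha)+Tc(\alpha)E$, where $c(\alpha)$ is a linear form in the $c_j$.

To glue $\rho_T$ to $\rho|_{S'}$, we need $c$ to vanish on the loops of $S\cap S'$. This is a system of $|\Bcal|$ homogeneous linear equations. If $\chi(S)<0$, there are more unknowns than equations. If $S$ is an annulus of trace $\pm2$, there are two unknowns, and the two equations are equivalent. This is because conjugating $\pm(1+bE)$ by an upper triangular matrix multiplies $b$ by a nonzero factor depending only on the diagonal. In either case there is a nonzero solution.

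If $c$ vanished on all paths in $S$ starting at some $p\in\Bcal$, it would vanish identically, since these paths generate $\pi_1(S,\Bcal)$.
\end{proof}

We call $\rho_T$ a \emph{shear} of $V$ along $(S,L)$. It changes the trace of no loop contained in a block. Hence $T\mapsto[\rho_T]$ is a morphism from $\A^1$ to the fiber $X_{k,t}^P$ containing $[V]$, and it sends $0$ to $[V]$.

\begin{lemma}\label{walk}
Suppose that there is no component $R$ of $S'$ for which $L$ extends to a rank one subsystem on $S\cup R$. Then $T\mapsto[\rho_T]$ is nonconstant.
\end{lemma}

\begin{proof}
From each $p\in\Bcal$ there starts a path $\beta$ in $S'$ with $\rho(\beta)_{21}\neq0$. Otherwise parallel transport of $L_p$ would extend $L$ over the component of $S'$ containing $p$.

Now walk from a point of $\Bcal$, following alternately a path $\alpha$ in $S$ with $c(\alpha)\neq0$ and a path $\beta$ in $S'$ with $\rho(\beta)_{21}\neq0$. Since $\Bcal$ is finite, two of the $\alpha$-steps start at the same point. This gives a closed path $\gamma=\beta_m\alpha_m\cdots\beta_1\alpha_1$ with $m\geq1$. For any matrix $M$ we have $EME=M_{21}E$ and $\tr(ME)=M_{21}$. So the coefficient of $T^m$ in $\tr\rho_T(\gamma)$ is
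\[
\prod_{j=1}^m c(\alpha_j)\,\rho(\beta_j)_{21}\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linethm}.A]
Represent a given point of an imperfect fiber by a semisimple local system $V$. We must find a nonconstant line through $[V]$ in the fiber.

Suppose that $V$ is irreducible. Some block is an annulus of trace $\pm2$ or a pair of pants on which $V$ is reducible. Let $S$ be a maximal connected union of blocks which contains this block and on which $V$ is reducible. Then $S\neq\Sigma$, and Lemma \ref{shear} applies to any rank one subsystem $L\subset V|_S$. By maximality, so does Lemma \ref{walk}.

Suppose next that $V=L\oplus L'$, and that $P$ has at least two pairs of pants. We can write $\Sigma=S\cup S'$, where $S$ and $S'$ are complementary connected unions of blocks, each containing a pair of pants. To do so, take a spanning tree of the adjacency graph of the blocks and remove an edge on the path between two pants. Using frames adapted to $L'\oplus L$, shear $V$ along $(S',L')$ and set $T=1$. The resulting local system $V_1$ is triangular with the same diagonal as $V$, so $[V_1]=[V]$. It agrees with $V$ on $S$. Some path in $S'$ now has a nonzero off-diagonal entry, so $L|_S$ does not extend over $S'$ in $V_1$. Lemmas \ref{shear} and \ref{walk} therefore apply to $V_1$ and $(S,L)$.

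There remains a diagonal $V$ on the one-holed torus. Then $k=2$, so imperfection means that the loop $\alpha$ along $P$ has monodromy $\pm1$. Complete $\alpha$ to a basis $\alpha,\beta$ of $\pi_1\Sigma$, and multiply $\rho(\beta)$ by $\left[\begin{smallmatrix}1+T^2&T\\T&1\end{smallmatrix}\right]$. This stays in the fiber and makes the trace of $\beta$ nonconstant.
\end{proof}

\subsection{Perfect fibers}\label{sect:3.2}
Let $Y=X_{k,t}^P$ be perfect. Write $t_i=z_i+z_i^{-1}$ with $|z_i|\geq1$, and note that $z_i\neq z_i^{-1}$. Let $\tau_i$ be the Dehn twist along $a_i$, in the direction specified in the proof below.

\begin{proposition}\label{torus}
The fiber $Y$ is the image of a morphism $\Phi:\G_m^r\to Y$ under which multiplication of the $i$th coordinate by $z_i$ corresponds to $\tau_i$. There are integer polynomials $f_i,g_i$ in trace functions, and constants $b_i,b_i'\in\C^\times$, such that the functions
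\[
u_i=f_i+z_ig_i,\qquad u_i'=f_i+z_i^{-1}g_i
\]
satisfy $u_i(\Phi(v))=b_iv_i^2$ and $u_i'(\Phi(v))=b_i'v_i^{-2}$.
\end{proposition}

\begin{proof}
Put $D(v)=\diag(v,v^{-1})$, and assume first that $(g,n,k)\neq(1,1,2)$. Take the irreducible local systems with the prescribed boundary traces on the components of $\Sigma|P$. Since $t_i\neq\pm2$, the monodromies on the two sides of $a_i$ are conjugate, so these glue to a local system $V$ with $[V]\in Y$. Let $\alpha_i$ be a based loop along $a_i$, and choose a frame at its base point in which its monodromy is $D(z_i)$.

Define $\Phi(v)$ by cutting $V$ along each $a_i$ and regluing from left to right by $D(v_i)$. This construction works over $\C[v_1^{\pm1},\dots,v_r^{\pm1}]$, so $\Phi$ is a morphism. Regluing by $D(z_i)$ is a Dehn twist, which we take as $\tau_i$. Any local system with character in $Y$ is isomorphic to $V$ on $\Sigma|P$. It therefore arises by regluing with elements of the centralizers of the $D(z_i)$, and these are diagonal. Thus $\Phi$ is surjective.

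Fix $i$ and drop it from the notation. Choose loops $\beta$ and $\gamma$ such that $\alpha,\beta$ generate the fundamental group of the pair of pants to the left of $a$, and $\alpha,\gamma$ generate that of the pair of pants to the right. The two pairs of pants may coincide. Let $B$ and $G$ be the monodromies of $\beta$ and $\gamma$ in $V$. By irreducibility, their off-diagonal entries are nonzero. Define a function on $Y$ by
\[
u([\rho])=\tr\big((\rho(\alpha)-z^{-1})\,\rho(\beta)\,(\rho(\alpha)-z)\,\rho(\gamma)\big),
\]
and define $u'$ by exchanging $z$ and $z^{-1}$. Expanding, and using $z^{-1}=\tr_a-z$, shows that $u$ and $u'$ have the stated form. At $\Phi(v)$, in the frame on the left of $a$, the loops $\alpha,\beta,\gamma$ have monodromies $D(z)$, $B$ and $D(v)^{-1}GD(v)$. Hence
\[
u=-(z-z^{-1})^2B_{12}G_{21}\,v^2,\qquad u'=-(z-z^{-1})^2B_{21}G_{12}\,v^{-2}.
\]

If $(g,n,k)=(1,1,2)$, every representation is reducible by (iii). Let $\alpha,\beta$ be a basis of $\pi_1\Sigma$ with $\alpha$ along $P$. The points of $Y$ are the characters $\Phi(v)$ of the representations $\alpha\mapsto D(z)$, $\beta\mapsto D(v)$, and the twist is $\beta\mapsto\alpha\beta$. Take
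\[
u=(\tr_{\alpha\beta}-z^{-1}\tr_\beta)^2=(z-z^{-1})^2v^2,
\]
and again obtain $u'$ by exchanging $z$ and $z^{-1}$.
\end{proof}

In particular, the $u_i$ vanish nowhere on $Y$, each product $u_iu_i'$ is constant, and $(u_1,\dots,u_r):Y\to\G_m^r$ has finite fibers.

\begin{proof}[Proof of Theorem \ref{linethm}.B]
Let $f:\A^1\to X_k$ be a morphism. By Corollary \ref{treecor}, there is a pants decomposition $P$ for which the polynomials $\tr_{a_i}\circ f$ are regular at $\infty$. They are then constant, so $f$ maps into one fiber. If this fiber is perfect, the polynomials $u_i\circ f$ have no zeros, so they too are constant. Then $f$ has finite image and is constant.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}\label{sect:3.3}
By Theorem \ref{linethm}, a point is degenerate exactly when it lies in an imperfect fiber for some $P$. Such a point satisfies (1) or (2). Conversely, a curve as in (1) belongs to a pants decomposition, and a pair of pants as in (2) is isotopic to a block of one. This proves the first assertion.

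For fixed $P$, let $Z_P$ be the union of the imperfect fibers. It is parabolic. It is the zero set of the product of the functions $t_i^2-4$ and, unless $(g,n,k)=(1,1,2)$, of the functions $\Delta$ attached to the pairs of pants. Each factor is a nonzero polynomial in $t$. Indeed, $\Delta$ is monic in any $t_i$ which occurs exactly once among its arguments. Such a $t_i$ exists except on the one-holed torus, where
\[
\Delta(t,t,k)=(k-2)(k+2-t^2).
\]
So perfect fibers exist, and they are nonempty by Proposition \ref{torus}. Thus $Z_P$ is a proper closed subset of the irreducible variety $X_k$. Let $Z$ be the union of the $Z_P$, as $P$ runs over representatives of the finitely many $\Gamma$-orbits of pants decompositions. Theorem \ref{linethm}.B shows that $Z$ has the required property.\qed

\section{Integral points on curves}\label{sect:4}

Effectivity statements refer to curves given by equations over $\overline\Q\subset\C$, and to sets $A$ whose elements in any given disk can be listed. For other curves they are relative to computation with the coefficients. We use standard algorithms for curves, which compute points at infinity, divisors, and fibers of nonconstant functions. If a semialgebraic function on a curve is known to be bounded, then a bound can be computed by testing $1,2,3,\dots$ with Tarski's algorithm \cite{tarski}.

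The set $A_0=\bigcup_dO_d$ is closed and discrete, and its elements in any disk can be listed, because $|a|^2$ and $a+\bar a$ are integers for $a\in A_0$.

\subsection{Nonintegrable curves}\label{sect:4.1}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $p_1,\dots,p_m$ be the points at infinity of the normalization of $C$. For each $j$, Corollary \ref{treecor} gives a pants decomposition $P_j$ whose traces are regular at $p_j$. It can be found by running through all pants decompositions. Since $C$ is not integrable, one of these traces, say $h_j$, is nonconstant on $C$. The continuous function $\min_j|h_j|$ is bounded near every $p_j$, so it has a computable bound $R$ on $C$. Therefore
\[
C(A)\subseteq\bigcup_{j=1}^m\{x\in C: h_j(x)\in A,\ |h_j(x)|\leq R\},
\]
and the right side is a computable finite set.
\end{proof}

One need not know in advance whether $C$ is integrable. The search for the $P_j$ always terminates. It yields either the functions $h_j$ or a pants decomposition whose traces are all constant on $C$.

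\subsection{Application of Baker's theory}
We use the following standard form of \cite[Theorem 3.1]{baker}.

\begin{ntheorem}[Baker]
Given nonzero algebraic numbers $\eta_1,\dots,\eta_l\in\C$, one can compute $\kappa>0$ such that, for all integers $m_j$ with $|m_j|\leq M$, the number $|\eta_1^{m_1}\cdots\eta_l^{m_l}-1|$ is either zero or at least $(M+2)^{-\kappa}$.
\end{ntheorem}

\begin{proposition}\label{baker}
Let $C$ be an irreducible affine curve over $\overline\Q$. Let $u_1,u_2$ be nowhere vanishing regular functions on $C$ whose divisors on the smooth projective model are linearly independent. Let $\xi_i,q_i\in\overline\Q^\times$ with $|q_i|>1$. Then the points $x\in C$ with $u_i(x)\in\xi_iq_i^{\Z}$ for $i=1,2$ lie in a computable finite set.
\end{proposition}

\begin{proof}
Let $\Pi$ be the finite set of points of the model at which $u_1$ or $u_2$ has a zero or a pole. For $p\in\Pi$, let $w_p$ be the constant multiple of
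\[
u_1^{\ord_pu_2}\,u_2^{-\ord_pu_1}
\]
with $w_p(p)=1$. It is nonconstant by independence. Let $\ell$ be the largest of the numbers $|\ord_pu_i|$, and put
\[
\varphi=\min_{p\in\Pi}|w_p-1|,\qquad H=\max\{|u_1|,|u_1|^{-1},|u_2|,|u_2|^{-1}\}.
\]
In a local parameter $s$ at a point of $\Pi$, we have $\varphi=O(|s|)$ and $H=O(|s|^{-\ell})$. Away from $\Pi$ both functions are bounded. Hence $\varphi^\ell H\leq R$ on $C$ for a computable $R$.

The zeros of $\varphi$ form a computable finite set. At any other point $x$ with $u_i(x)=\xi_iq_i^{m_i}$, put $M=\max|m_i|$ and $\theta=\min|q_i|>1$. Then $H(x)\geq\kappa_1\theta^M$, and Baker's theorem gives $\varphi(x)\geq(M+2)^{-\kappa_2}$, with computable $\kappa_1,\kappa_2>0$. So
\[
\kappa_1\theta^M\leq R\,(M+2)^{\kappa_2\ell}.
\]
This bounds $M$, and leaves finitely many values for the nonconstant function $u_1$.
\end{proof}

\subsection{Integrable curves}\label{sect:4.3}
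Let $Y=X_{k,t}^P$ be a perfect fiber with $k$ and $t$ integral, and keep the notation of Proposition \ref{torus}. If $|t_i|>2$, then $z_i$ is a real quadratic unit. Otherwise $t_i\in\{0,\pm1\}$, and $z_i$ is a nonreal root of unity with $z_i^{12}=1$. Let $\Ical$ denote either $Y(\Z)$ or $\bigcup_dY(O_d)$, where the second choice is allowed only if $|t_i|>2$ for all $i$. The twists $\tau_i$ preserve $\Ical$.

\begin{lemma}\label{pell}
There are computable finite sets $\Xi_i\subset\overline\Q^\times$ with $u_i(\Ical)\subseteq\Xi_i\,z_i^{2\Z}$.
\end{lemma}

\begin{proof}
Let $x\in\Ical$. The nonzero constant $u_iu_i'$ can be computed at any algebraic point of $Y$. If $|t_i|>2$, we may apply a power of $\tau_i$, which multiplies $u_i$ by a power of $z_i^2$, to arrange that $1\leq|u_i(x)|<z_i^2$. If $|t_i|<2$, then $f_i(x),g_i(x)\in\Z$, so $u_i'(x)$ is the complex conjugate of $u_i(x)$. In both cases the equation $u_iu_i'=\text{const}$ gives explicit bounds for $u_i(x)$ and $u_i'(x)$. Since $z_i\neq z_i^{-1}$, it gives bounds for $f_i(x)$ and $g_i(x)$. These two numbers lie in $A_0$, so they range over a computable finite set.
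\end{proof}

\begin{proposition}\label{integrable}
Let $C\subseteq Y$ be a geometrically irreducible curve defined over $\Q$. Then $C\cap\Ical$ is a computable finite set, or $C$ is the image of a morphism from $\G_m$ and one can compute a nontrivial multitwist preserving $C$ and finitely many of its orbits whose union is $C\cap\Ical$.
\end{proposition}

\begin{proof}
By (ii), we can test whether an algebraic point lies in $\Ical$. Let $J$ be the set of indices $i$ such that $u_i$ is nonconstant on $C$. It is nonempty because $(u_1,\dots,u_r)$ has finite fibers. If $|t_i|<2$ for some $i\in J$, then $u_i(\Ical)$ lies in a computable finite set by Lemma \ref{pell}, and we are done. So assume that $|t_i|>2$ for all $i\in J$. If two of the $u_i|_C$ have independent divisors, we are done by Lemma \ref{pell} and Proposition \ref{baker}.

Otherwise the divisors are proportional, say $\Div(u_i|_C)=e_i\mathfrak d$ with integers $e_i$ of greatest common divisor $1$. Here $e_i\neq0$ exactly when $i\in J$. Some monomial $h$ in the $u_i$ has divisor $\mathfrak d$, and $u_i=c_ih^{e_i}$ on $C$ for constants $c_i$. Since $u_i\circ\Phi=b_iv_i^2$, the infinite closed set $\Phi^{-1}(C)$ lies in finitely many cosets of the subgroup $\{(s^{e_1},\dots,s^{e_r}):s\in\G_m\}$. It therefore contains one of these cosets, and we obtain a morphism
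\[
\psi:\G_m\to C,\qquad \psi(s)=\Phi(v_1s^{e_1},\dots,v_rs^{e_r}),
\]
for some fixed $v\in\G_m^r$. As $h\circ\psi$ is a nonzero multiple of $s^2$, the morphism $\psi$ is finite, and hence surjective.

We claim that the $z_i$ with $i\in J$ all generate the same quadratic field. If not, some automorphism of $\overline\Q$ fixes $z_i$ and inverts $z_j$, for some $i,j\in J$. It preserves $C$, fixes $u_i$, and sends $u_j$ to $u_j'$, which is a constant multiple of $u_j^{-1}$. Since $u_i^{e_j}u_j^{-e_i}$ is constant on $C$, so is its conjugate, and hence so is $u_i^{e_j}u_j^{e_i}$. Multiplying the two shows that $u_i$ is constant on $C$, a contradiction.

Thus $z_i^2=\varepsilon^{n_i}$ for $i\in J$, where $\varepsilon>1$ is the fundamental unit of this field and the $n_i$ are positive integers. Let $N$ be their product, and put
\[
\gamma=\prod_{i\in J}\tau_i^{\,2Ne_i/n_i}.
\]
By Proposition \ref{torus}, we have $\gamma\psi(s)=\psi(\varepsilon^Ns)$. So $\gamma$ preserves $C$ and multiplies $u_i$ by $\varepsilon^{2Ne_i}$. Fix $i\in J$. Each $\gamma$-orbit in $C\cap\Ical$ has exactly one point with $1\leq|u_i|<\varepsilon^{2N|e_i|}$. By Lemma \ref{pell}, the values of $u_i$ at these points lie in a computable finite set. Since $u_i$ is nonconstant on $C$, the points can be listed.
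\end{proof}

\subsection{Proof of Theorem \ref{theorem3}}
Run the search of Section \ref{sect:4.1}. If it yields the functions $h_j$, then $C(A_0)$ lies in a computable finite set, from which we select the points of $C(\Z)$ or of $\bigcup_dC(O_d)$.

Otherwise it yields a fiber $Y=X_{k,t}^P$ containing $C$. Since $C$ is nondegenerate, this fiber is perfect by Theorem \ref{linethm}.A. Since $C$ is defined over $\Q$, we have $t\in\Q^r$. If $t\notin\Z^r$, then $C(\Z)$ and all the $C(O_d)$ are empty. If $t\in\Z^r$, Proposition \ref{integrable} gives the assertion for $C(\Z)$.

Finally, if $|t_i|<2$ for some $i$, then $\tau_i^{12}$ fixes $Y$ pointwise by Proposition \ref{torus}. So if no nontrivial multitwist fixes $C$ pointwise, then $|t_i|>2$ for all $i$, and Proposition \ref{integrable} applies to $\bigcup_dC(O_d)$ as well.\qed

\begin{thebibliography}{99}

\bibitem{baker} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

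\bibitem{bilu} Yu. Bilu, \emph{Effective analysis of integral points on algebraic curves}, Israel J. Math. \textbf{90} (1995), 235--252.

\bibitem{brown} R. Brown, \emph{Groupoids and van Kampen's theorem}, Proc. London Math. Soc. (3) \textbf{17} (1967), 385--401.

\bibitem{cl} S. Coccia and D. Litt, \emph{Density of integral points in the Betti moduli of quasi-projective varieties}, arXiv:2507.00167.

\bibitem{cs} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{goldman1} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{goldman2} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009, 611--684.

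\bibitem{horowitz} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

\bibitem{jm} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{kabaya} Y. Kabaya, \emph{Parametrization of $\mathrm{PSL}(2,\C)$-representations of surface groups}, arXiv:1110.6674.

\bibitem{rbc} A. S. Rapinchuk, V. V. Benyash-Krivetz and V. I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{tarski} A. Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, 1951.

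\bibitem{whang1} J. P. Whang, \emph{Global geometry on moduli of local systems for surfaces with boundary}, Compos. Math. \textbf{156} (2020); arXiv:1612.02518.

\bibitem{whang2} J. P. Whang, \emph{Nonlinear descent on moduli of local systems}, Israel J. Math. \textbf{240} (2020); arXiv:1710.01848.

\bibitem{whang3} J. P. Whang, \emph{Arithmetic of curves on moduli of local systems}, Algebra Number Theory \textbf{14} (2020), no.~10, 2575--2605; arXiv:1803.04583.

\end{thebibliography}

\end{document}
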